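\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\title{Blow-ups of cycles and trees via degree sums of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
To \emph{blow up} a graph is to enlarge each of its edges to a clique of order $p+1$, with separate new vertices for different edges. Liu solved the Tur\'an problem for blow-ups of cycles and of many trees by means of a deep structure theorem of Simonovits. We give a short proof of both results that quotes only the theorems of Erd\H{o}s--Stone, Ramsey and Hall. The structure of an extremal graph is read off from two inequalities for degree sums of $p$-cliques. No stability theorem or decomposition family is needed.
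\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$ and $\alpha(G)$ for its independence number. A vertex $v$ has neighborhood $N(v)$ and degree $d(v)$. The cycle of length $k$ is $C_k$, and the balanced complete $p$-partite graph on $n$ vertices is $T_{n,p}$. An $F$-free graph is \emph{extremal} for $F$ if no $F$-free graph of the same order has more edges.

The \emph{blow-up} $H^{p+1}$ of a graph $H$ is formed by enlarging every edge to a $(p+1)$-clique with $p-1$ new vertices of its own. The extremal problem for blow-ups of stars was solved by Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} and by Chen, Gould, Pfender and Wei \cite{CGPW}, and for paths by Glebov \cite{Glebov}.

Let $H(n,p,s)$ be the join of $K_{s-1}$ and $T_{n-s+1,p}$. Adding an edge inside a class of $T_{n-s+1,p}$ gives $H'(n,p,s)$; in uniqueness statements, all choices of the class count as one graph. Adding a maximum matching inside each class of $T_{n,2}$ gives $H^*(n)$. Liu proved the following two theorems.

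\begin{theorem}[\cite{Liu}]\label{cycles}
Let $p\ge 2$ and $k\ge 3$, put $t=\lfloor\frac{k-1}{2}\rfloor$, and let $n$ be sufficiently large.

(i) If $(k,p)\ne(3,2)$, then the only extremal graph for $C_k^{p+1}$ is $H(n,p,t+1)$ for odd $k$, and $H'(n,p,t+1)$ for even $k$.

(ii) If $4\mid n$, then the only extremal graph for $C_3^3$ is $H^*(n)$. If $4\nmid n$, then $H^*(n)$ and $H(n,2,2)$ are both extremal.
\end{theorem}

\begin{theorem}[\cite{Liu}]\label{trees}
Let $T$ be a tree with color classes $A$ and $B$, where $|A|\le|B|$. Let $p\ge3$ and let $n$ be sufficiently large.

(i) If $A$ contains a leaf and $\alpha(T)=|B|$, then the only extremal graph for $T^{p+1}$ is $H(n,p,|A|)$.

(ii) If the least degree of a vertex of $A$ is $2$, then the only extremal graph for $T^{p+1}$ is $H'(n,p,|A|)$.
\end{theorem}

The purpose of this note is to prove both theorems in full by a short direct argument.

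\begin{rmk}
Theorem~\ref{cycles}(ii) does not list all extremal graphs when $n\equiv2\pmod 4$, since $K_{n/2-1,n/2+1}$ with a perfect matching in each class is extremal too. The complete list was given by Xiao, Katona, Xiao and Zamora \cite{XKXZ}.
\end{rmk}

Section~\ref{history} compares the argument with earlier ones and proves the general lemmas. Section~\ref{sec-cycles} deals with cycles and Section~\ref{sec-trees} with trees. The single graph $C_3^3$ is treated in the Appendix.

Some further terms will be convenient. Two sets are \emph{joined} if every vertex of one is adjacent to every vertex of the other. No vertex is adjacent to itself. We write $N(Q)$ for the set of \emph{common} neighbors of a set $Q$, and $e(Q,Q')$ for the number of edges between disjoint sets $Q$ and $Q'$. A \emph{frame of order $m$} is a complete $p$-partite subgraph, not necessarily induced, whose classes $A_1,\dots,A_p$ have $m$ vertices each. Shrinking the classes gives a \emph{subframe}. A \emph{transversal} is a $p$-clique with one vertex in each class.

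\section{Motivation and History}\label{history}

The proof in \cite{Liu} starts from the theorem of Simonovits \cite{S74} on symmetric extremal graphs and from a refinement of it. It then works with the decomposition family of the blow-up, and for $p=2$ it needs a separate analysis of the possible symmetric blocks. Yuan \cite{Yuan} later proved general theorems on blow-ups, which cover even cycles for $p\ge3$ and odd cycles for $p\ge4$. They rest on progressive induction, decomposition families, the Chv\'atal--Hanson theorem and a lemma of \cite{CGPW}. Further trees are treated in \cite{WHLM,CY}.

Our plan is as follows. After deleting some vertices, we may assume that every $p$-clique has degree sum at least $(p-1)n+t$, and hence at least $t$ common neighbors. Take a large frame. If all its transversals have more than $t$ common neighbors, then we find the blow-up. If all have exactly $t$, then the degree count is tight, and this determines how every vertex of the graph is attached to the frame.

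Several ingredients come from earlier work. The deletion step is a form of the progressive induction of Simonovits \cite{S68}, who also sorted vertices by their neighbors in a large complete $p$-partite subgraph. Choosing distinct representatives from lists of common neighbors is the method of Kostochka, Mubayi and Verstra\"ete \cite{KMV} for hypergraph cycles. In particular, Claim~\ref{norich} below is a variant of their lemma on complete partite subgraphs of the shadow, and it uses a similar detour to correct the parity. We give a shorter proof in our setting. The main new step is Lemma~\ref{structure}, which takes the place of the structure theorem.

We quote only the following classical facts, in which $p\ge2$ and $m\ge 1$ are fixed.
\begin{itemize}
\item \emph{Erd\H{o}s--Stone} \cite{ES}. For large $n$, an $n$-vertex graph with at least $e(T_{n,p})$ edges contains a frame of order $m$.
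\item \emph{Ramsey} \cite{Ramsey}. For fixed $q$, a sufficiently large $K_q$-free graph has $m$ independent vertices. In the partite form (see \cite{E64}), if the transversals of a sufficiently large frame are colored with at most $p$ colors, then some subframe of order $m$ is monochromatic.
\item \emph{Hall} \cite{Hall}. Finitely many sets have distinct representatives if, for every $j$, any $j$ of them together contain at least $j$ elements.
\end{itemize}

Fix $p\ge2$ and $t\ge0$, and put $h(n)=e(H(n,p,t+1))$. Then $h(n)\ge e(T_{n,p})$, and
\[
h(n)-h(n-p)=(p-1)n+t-\binom p2\qquad(n\ge t+p).
\]
For an $n$-vertex graph $G$ let $f(G)=e(G)-h(n)$. Call $G$ \emph{reduced} if $f$ cannot be increased by deleting $p$ or $2p$ vertices.

\begin{lemma}\label{reduce}
Let $G$ have $n$ vertices, with $n$ large, and let $f(G)\ge0$. Then either $G$ is reduced, or it has a reduced subgraph $G'$ on at least $\sqrt{n/(2p)}$ vertices with $f(G')>f(G)$.
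\end{lemma}

\noindent\textbf{Proof.}
Delete $p$ or $2p$ vertices for as long as this increases $f$. After $j$ steps the graph has at least $n-2pj$ vertices and at least $j$ edges. So at all times it has at least $n/2$ vertices or at least $n/(4p)$ edges.
\qed\medskip

For a $p$-clique $Q$ of $G$ define
\begin{equation}\label{sigma}
\sigma(Q)=\sum_{v\in Q}d(v)-(p-1)n=\sum_{u\in V(G)}\bigl(|N(u)\cap Q|-(p-1)\bigr).
\end{equation}
The last sum shows that $\sigma(Q)\le|N(Q)|$, with equality only if every vertex has at least $p-1$ neighbors in $Q$. Deleting $Q$ increases $f$ by $t-\sigma(Q)$. It also lowers $\sigma(Q')$ by $e(Q,Q')-p(p-1)$ for each $p$-clique $Q'$ disjoint from $Q$. Hence in a reduced graph
\begin{align}
|N(Q)|\ge\sigma(Q)&\ge t,\label{one}\\
\sigma(Q)+\sigma(Q')&\ge 2t+e(Q,Q')-p(p-1).\label{two}
\end{align}

\begin{defn}\label{good}
A frame is \emph{rich} if each of its transversals has more than $t$ common neighbors. A partition $V(G)=W\cup V_1\cup\dots\cup V_p$ with $|W|=t$ is \emph{$m$-good} if, for each $i$,

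(i) $V_i$ contains a set $A_i$ of $m$ vertices, each with neighborhood exactly $V(G)\setminus V_i$;

(ii) every edge inside $V_i$ has an end of degree greater than $n-|V_i|$.

\noindent Edges inside the sets $V_i$ are called \emph{inner}. Note that $A_1,\dots,A_p$ form a frame, and that no inner edge meets it.
\end{defn}

\begin{lemma}\label{structure}
Fix $m,M\ge1$. A sufficiently large reduced graph $G$ with $f(G)\ge0$ has a rich frame of order $M$ or an $m$-good partition.
\end{lemma}

\noindent\textbf{Proof.}
Suppose there is no rich frame of order $M$. The Erd\H{o}s--Stone theorem and the partite Ramsey theorem give a frame $A_1,\dots,A_p$ of order $2^Mm$ in which every transversal $Q$ has $|N(Q)|\le t$. By \eqref{one}, $|N(Q)|=\sigma(Q)=t$. This has two consequences. First, all vertices of $A_i$ have the same degree $d_i$. Second, no vertex has two non-neighbors in a transversal. So every vertex belongs to one of the sets
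\[
X_i=\{x:\ x\text{ is joined to }A_j\text{ for all }j\ne i\}.
\]

For $x\in X_i$, replacing the $A_i$-vertex of a transversal by $x$ gives a $p$-clique with $\sigma=t+d(x)-d_i$. Hence $U_i=\{x\in X_i:d(x)>d_i\}$ has fewer than $M$ vertices, since otherwise using $U_i$ in place of $A_i$ would give a rich frame of order $M$. If $x,y\in X_i$ are adjacent, then two disjoint cliques of this kind through $x$ and $y$ have more than $p(p-1)$ edges between them. By \eqref{two}, $d(x)+d(y)>2d_i$. Thus \emph{every edge inside $X_i$ meets $U_i$}.

It follows that the neighborhood of a vertex of $A_i$ consists of $V(G)\setminus X_i$ and a subset of $U_i$. So we can shrink each $A_i$ to $m$ vertices with the same neighborhood. Let $V_i\subseteq X_i$ be the complement of this neighborhood. The sets $V_i$ are disjoint, as no vertex has two non-neighbors in a transversal. The set $W$ of remaining vertices is the common neighborhood of a transversal, so $|W|=t$. Finally, $d_i=n-|V_i|$ and every edge inside $V_i$ meets $U_i$, which gives (ii).
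\qed\medskip

\begin{prop}\label{criterion}
Let $F$ be a graph on $m$ vertices and let $r\in\{0,1\}$. Write $H_n=H(n,p,t+1)$ if $r=0$, and $H_n=H'(n,p,t+1)$ if $r=1$. Suppose that

(a) $H_n$ is $F$-free;

(b) for some $M$, no reduced $F$-free graph has a rich frame of order $M$;

(c) every $m$-good partition of an $F$-free graph has at most $r$ inner edges.

\noindent Then for large $n$ the only extremal graph for $F$ is $H_n$.
\end{prop}

\noindent\textbf{Proof.}
Let $G$ be a large $F$-free graph with $f(G)\ge r$. Suppose first that $G$ is reduced. By (b), Lemma~\ref{structure} and (c), it becomes $p$-partite on deleting $t$ vertices and at most $r$ edges. Among $p$-partite graphs of a given order, the balanced complete one alone has the most edges. So $f(G)=r$ and $G=H_n$. If $G$ were not reduced, Lemma~\ref{reduce} would give a large reduced $F$-free graph with $f>r$, which we have just excluded.
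\qed\medskip

To check (b), we simplify the way in which common neighbors are attached to a rich frame.

\begin{lemma}\label{clean}
For every $m$ there is an $M$ with the following property. Every rich frame of order $M$ in a $K_m$-free graph has an induced subframe $K$ of order $m$ for which there are

(i) a set $W$ of at most $t+1$ vertices joined to $K$, and

(ii) a list $L(Q)\subseteq N(Q)\setminus W$ of size $t+1-|W|$ for each transversal $Q$ of $K$,

\noindent such that every listed vertex has exactly one neighbor in some class of $K$.
\end{lemma}

\noindent\textbf{Proof.}
Put $\lambda=(t+1)m^{p+1}$ and $m_s=m\lambda^{t+1-s}$. By Ramsey's theorem we may start from an induced rich frame of order $m_0$. Take the largest $s\le t+1$ for which some subframe $K'$ of order $m_s$ is joined to a set $W$ of $s$ vertices. If $s=t+1$, let $K=K'$. Otherwise, by maximality, each vertex $u\notin W$ has fewer than $m_{s+1}$ neighbors in some class $A(u)$ of $K'$.

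Give the transversals of $K'$ arbitrary lists as in (ii). Form $K$ by choosing $m$ vertices from each class, uniformly and independently. Let $u\in L(Q)$. Given that $Q$ lies in $K$, the probability that a second neighbor of $u$ in $A(u)$ is chosen is less than $m_{s+1}\cdot m/m_s=m/\lambda$. Since $K$ has $m^p$ transversals, the expected number of pairs $(Q,u)$ for which this happens is less than $m^p(t+1)m/\lambda=1$. So some choice of $K$ has no such pair.
\qed\medskip

For each listed vertex $u$, fix a class of $K$ in which $u$ has exactly one neighbor, and call that neighbor the \emph{owner} of $u$. Listed vertices lie outside $K$, because $K$ is induced, and
\begin{equation}\label{owner}
\text{if $u\in L(Q)$, then $Q$ contains the owner of $u$.}
\end{equation}

All blow-ups will be found in the same way. Given a frame, call a clique $R$ with $|R|\le p+1$ a \emph{seed} if it is joined to at least $p+1-|R|$ classes. Every $(p+1)$-clique is a seed. So is an edge from a vertex joined to all classes to a vertex joined to $p-1$ classes. In a good partition, a clique consisting of an inner edge and at most one vertex from each other $V_j$ is also a seed.

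A copy of a graph $H$ is \emph{seeded} if each edge $e$ is given a seed $R_e\supseteq e$, and the sets $R_e\setminus e$ are disjoint from each other and from $V(H)$. If the frame has order at least $|V(H^{p+1})|$, then \emph{a seeded copy of $H$ extends to a copy of $H^{p+1}$}. Indeed, we can add to each $R_e$ in turn one unused vertex from each of $p+1-|R_e|$ classes joined to it.

\section{Proof of Theorem~\ref{cycles}}\label{sec-cycles}

Here we prove (i). Let $F=C_k^{p+1}$, $m=|V(F)|$, $t=\lfloor\frac{k-1}2\rfloor$ and $r=k-2t-1$. We check the conditions of Proposition~\ref{criterion}.

Every $(p+1)$-clique of $H_n$ contains one of the $t$ dominating vertices or, when $r=1$, the extra edge. A vertex of $F$ lies in at most two of its $k$ defining cliques, and an edge lies in one. As $2t+r<k$, condition (a) holds.

Call a seeded path a \emph{chain}. Let $K$ be a frame of order $m$, and suppose that we have a chain of length $k-2j\ge1$, where $j\ge1$, whose ends $x,y$ are each joined to $p-1$ classes. Suppose that $w_1,\dots,w_j$ lie outside its seeds and are joined to $K$, $x$ and $y$. Take unused vertices $v_1,\dots,v_{j-1}$ of $K$. Every edge of the path
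\[
x\,w_1\,v_1\,w_2\cdots v_{j-1}\,w_j\,y
\]
is itself a seed, so we obtain a seeded $C_k$ and hence a copy of $F$. We say that $\{w_1,\dots,w_j\}$ \emph{closes} the chain. The conditions on an end are automatic if it lies in $K$.

The next two claims are conditions (b) and (c), so they complete the proof of (i).

\begin{claim}\label{norich}
For $M$ as in Lemma~\ref{clean}, a reduced $F$-free graph has no rich frame of order $M$.
\end{claim}

\noindent\textbf{Proof.}
Suppose it has one. The graph is $K_m$-free, so Lemma~\ref{clean} gives $K$, $W$ and the lists. We find a copy of $F$ in each of four cases.

\medskip\noindent\textbf{Case 1:} $|W|=t+1$. Take $w\in W$, distinct $a,a'\in A_1$, and $b\in A_2$. The edge $ab$ with seed $\{a,b,w\}$ is a chain of length $1$, and $awa'$ is a chain of length $2$. The set $W-w$ closes the first if $k$ is odd and the second if $k$ is even.

\medskip\noindent\textbf{Case 2:} $|W|=t$. Take a transversal $Q$ and $u\in L(Q)$. Let $Q'$ be a transversal meeting $Q$ in exactly one vertex, which is not the owner of $u$, and let $u'\in L(Q')$. By \eqref{owner}, $u'\ne u$. The seeds $Q\cup\{u\}$ and $Q'\cup\{u'\}$ give chains of lengths $1$ and $2$ with ends in $K$, and $W$ closes one of them.

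\medskip\noindent\textbf{Case 3:} $|W|<t$, and $W\ne\emptyset$ or $C_k\subseteq K$. We show that any path or cycle in $K$ with at most $k$ edges can be seeded without using $W$. Extend each edge $e$ to a transversal $Q_e$ by unused vertices. A vertex of $K$ lies in at most two of the $Q_e$, so by \eqref{owner} no vertex lies in more than two of the lists $L(Q_e)$. Each list has at least two elements. Hall's theorem gives distinct representatives $u_e$, and the cliques $Q_e\cup\{u_e\}$ are the required seeds.

If $C_k\subseteq K$, we are done. Otherwise seed a path of length $k-2$ and close it with one vertex of $W$.

\medskip\noindent\textbf{Case 4:} $W=\emptyset$ and $C_k\not\subseteq K$. Then $p=2$ and $k$ is odd. So $k\ge5$ and $t\ge2$, and the lists have at least three elements. By \eqref{one}, the four ends of two disjoint edges of $K$ have degree sum greater than $2n$. Hence some vertex $u$ is adjacent to three of them, say $a\in A_1$ and $b,b'\in A_2$. By \eqref{one} again, $u$ and $b$ have a common neighbor $u'\ne a$. Since $K$ is induced, $u\notin K$ and $u'\ne b'$. Thus $aub$ is a chain with seeds $\{a,u,b'\}$ and $\{u,b,u'\}$.

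Take a path of length $k-2$ in $K$ from $b$ to $a$ that avoids $b'$ and $u'$. Remove $u$ and $u'$ from the lists of its edges; each list remains nonempty. By \eqref{owner}, every vertex occurred in at most two of these lists. The vertex $u$ occurred in at most one, since its owner can only be $a$. So any $j\ge2$ lists retain at least $3j-3\ge2j-1$ entries, and hence at least $j$ distinct vertices. By Hall's theorem the path can be seeded from these lists. Together with $aub$ it forms a seeded $C_k$.
\qed

\begin{claim}\label{inner}
An $m$-good partition of an $F$-free graph has at most $r$ inner edges.
\end{claim}

\noindent\textbf{Proof.}
We use the frame $A_1,\dots,A_p$ of the partition. After each choice of numbering of the classes, let $a\in A_1$ and let $b,b'\in A_2$ be distinct.

First we show that the inner edges form a matching. Suppose that $xy$ and $xz$ are two edges inside $V_1$. Then $bxb'$ is a chain with seeds $\{b,x,y\}$ and $\{b',x,z\}$. If $k$ is even, $W$ closes it. If $k\ge5$ is odd, pick $w\in W$ and append the edge $b'a$ with seed $\{b',a,w\}$; then $W-w$ closes the longer chain. If $k=3$, then $p\ge3$, and for $c\in A_3$ the set $W$ closes the edge $bc$ with seed $\{b,c,x,y\}$. Each case gives a copy of $F$.

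By Definition~\ref{good}(ii), every edge inside $V_i$ therefore has an end that is adjacent to all vertices outside $V_i$. Below, $x$ and $x'$ denote such ends.

If $k$ is odd and $xy$ is an edge inside $V_1$, then $W$ closes the edge $xb$ with seed $\{x,y,b\}$. Now let $k$ be even, and suppose that $xy$ and $x'y'$ are two inner edges. If both lie in $V_1$, then $W$ closes $xbx'$ with seeds $\{x,y,b\}$ and $\{x',y',b\}$. If they lie in $V_1$ and $V_2$ respectively, then $W$ closes $xx'a$ with seeds $\{x,y,x'\}$ and $\{x',y',a\}$. Again each case gives a copy of $F$.
\qed

\section{Proof of Theorem~\ref{trees}}\label{sec-trees}

Let $F=T^{p+1}$, $m=|V(F)|$ and $t=|A|-1$. Put $r=0$ in part (i) and $r=1$ in part (ii), and fix $z\in A$ of degree $r+1$. Once more we check the conditions of Proposition~\ref{criterion}.

\medskip
(a) In a copy of $F$ in $H_n$, all but at most $r$ of the defining cliques would contain a dominating vertex. So $t$ vertices of $T$ would cover all but at most $r$ of its edges. In part (i) this is impossible, as a vertex cover has at least $|V(T)|-\alpha(T)=t+1$ vertices. In part (ii), given an edge $e$, root $T$ at the end of $e$ in $A$. Every vertex of $A$ has an edge other than $e$ to a child. Hence $T-e$ has a matching of size $t+1$, which $t$ vertices cannot cover.

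\medskip
(b) Suppose that an $F$-free graph has a sufficiently large rich frame. Apply Lemma~\ref{clean} to obtain $K$ of order much larger than $m$. If $|W|=t+1$, then mapping $A$ onto $W$ and $B$ into $A_1$ gives a seeded copy of $T$.

Otherwise choose $u_Q\in L(Q)$ for each transversal $Q$, and color $Q$ by the class containing the owner of $u_Q$. Pass to a monochromatic subframe of order $m$, say with all owners in $A_1$. Embed $T$ between $A_2$ and $A_3$, and extend each edge $e$ to a transversal $Q_e$ by unused vertices. By \eqref{owner}, the vertices $u_{Q_e}$ have distinct owners, so they are distinct. The cliques $Q_e\cup\{u_{Q_e}\}$ form a copy of $F$, a contradiction.

\medskip
(c) Suppose that an $m$-good partition, with frame $K$, has at least $r+1$ inner edges. It is enough to find a seeded star with $r+1$ edges whose leaves lie in $K$ and whose seeds avoid $W$. For then we map $z$ and its neighbors onto the star, $A-z$ onto $W$, and the rest of $B$ to unused vertices of $K$. All further edges of $T$ run between $W$ and $K$, so this copy of $T$ is seeded.

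If $r=0$ and $xy$ is an edge inside $V_1$, take $b\in A_2$, $c\in A_3$ and the edge $bc$ with seed $\{b,c,x,y\}$.

Now let $r=1$. If $xy$ and $xy'$ are two edges inside $V_1$, take distinct $b,b'\in A_2$ and the star $bxb'$ with seeds $\{b,x,y\}$ and $\{b',x,y'\}$. Finally, let $xy\subseteq V_i$ and $x'y'\subseteq V_j$ be disjoint inner edges, where possibly $i=j$. Since $p\ge3$, we can choose $\ell\notin\{i,j\}$, a vertex $c\in A_\ell$, and distinct vertices $b,b'$ of $K$ with $b\notin A_i\cup A_\ell$ and $b'\notin A_j\cup A_\ell$. Take the star $bcb'$ with seeds $\{b,c,x,y\}$ and $\{b',c,x',y'\}$.
\qed

\appendix
\section*{Appendix}

\noindent\textbf{Proof of Theorem~\ref{cycles}(ii).}
As in \cite{XKXZ}, we find a $K_4$ and examine the edges leaving it. Inequality \eqref{two} then replaces the induction over residue classes carried out there.

Let $F=C_3^3$, $p=2$ and $t=1$, so that $h(n)=\lfloor(n+1)^2/4\rfloor-1$. A copy of $F$ consists of a triangle and three distinct further vertices, its \emph{tips}, one joined to each edge of the triangle.

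The graph $H(n,2,2)$ is $F$-free by the count in Section~\ref{sec-cycles}. In $H^*(n)$, a triangle consists of a matching edge $xy$ and a vertex $z$ of the other class. The only possible tip for either $xz$ or $yz$ is the vertex matched to $z$, so $H^*(n)$ is $F$-free too. Counting edges gives $f(H^*(n))=1$ if $4\mid n$, and $f(H^*(n))=0$ otherwise.

It remains to show that a large $F$-free graph $G$ with $f(G)\ge1$ is $H^*(n)$ with $4\mid n$. This conclusion implies $f(G)=1$, so by Lemma~\ref{reduce} it suffices to prove it for reduced $G$.

We first show that $G$ contains $K_4$. Consider any graph that has an edge but contains neither $F$ nor $K_4$. Some edge $Q$ lies in at most one triangle; otherwise the three edges of a triangle would have tips, and these are distinct as there is no $K_4$. By \eqref{sigma}, $\sigma(Q)\le1$, so deleting the two vertices of $Q$ does not decrease $f$. Repeating this, we reach a graph with no edges or with one or two vertices, and such a graph has $f\le0$. So the graph we started from has $f\le0$ as well.

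Let $S$ be a $4$-clique of $G$. By \eqref{two}, applied to two disjoint edges of $S$, its degree sum is at least $2n+4$. Thus
\begin{equation}\label{leaving}
e(S,V(G)\setminus S)\ge2(n-4).
\end{equation}
At least $(n-4)/3$ vertices outside $S$ therefore have two or more neighbors in $S$. So we may write $S=\{a,a',b,b'\}$, where $a$ and $a'$ have at least two common neighbors outside $S$.

No vertex $v\notin S$ is adjacent to both $a$ and $b$. Otherwise the triangle $aa'b$ would have as tips $v$, $b'$ and a common neighbor of $a,a'$ outside $S\cup\{v\}$. By symmetry, the neighbors in $S$ of any outside vertex lie within $\{a,a'\}$ or within $\{b,b'\}$. By \eqref{leaving}, they form exactly one of these pairs. Hence $V_1=N(\{b,b'\})$ and $V_2=N(\{a,a'\})$ partition $V(G)$, and the edge $aa'$ is a component of $G[V_1]$.

If some $x\in V_1$ had two neighbors $y,z\in V_1$, then the triangle $xbb'$ would have tips $y,z,a$. So $G[V_1]$ has maximum degree at most $1$, and likewise $G[V_2]$. Therefore
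\[
e(G)\le|V_1||V_2|+\frac n2\le\frac{n^2}4+\frac n2\le h(n)+1\le e(G).
\]
Equality holds throughout. So $V_1$ and $V_2$ are joined, have the same size, and each span a perfect matching. That is, $4\mid n$ and $G=H^*(n)$.
\qed

\end{document}
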